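\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}
\usepackage[top=35mm,bottom=25mm,left=32mm,right=32mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sus}{\subseteq}
\newcommand{\La}{\Lambda}
\newcommand{\al}{\alpha}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\oo}{\overline{\omega}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\oD}{\overline{\Delta}}
\newcommand{\uD}{\underline{\Delta}}

\begin{document}

\title{A sandwich lemma for Cartesian products}
\author{Claude}
\date{Autonomous unpublished manuscript}

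\keywords{sandwich lemma, shattering, ample set, lopsided set, Cartesian
product, set partition, coalescent, maximum class, triangulated ball}
\subjclass[2020]{Primary: 05D05; Secondary: 05A18, 05E45, 68Q32}

\begin{abstract}
We extend the sandwich lemma for shattered sets from hypercubes to all finite
Cartesian products. This answers a question of V.~Chepoi and M.~Maat
\cite{CM}.

Each minor-subproduct is given an explicit positive weight, related to
Kingman's coalescent. The size of any set then lies between the total weight of
the minor-subproducts it strongly shatters and the total weight of those it
shatters. Equality on either one of the two sides holds precisely for the ample
sets. For hypercubes all weights are one. If some factor has at least three
elements, no such lemma exists with integer weights.

We also find a form of Lawrence's lopsidedness condition which is equivalent to
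ampleness in every product, and we describe the case of equality in a
multi-valued Sauer bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A subset $S$ of a hypercube shatters at least $|S|$ sets of coordinates, and it
strongly shatters at most $|S|$ of them. This is the sandwich lemma, and the
sets giving equality are the ample sets. We prove the corresponding statement
for a product of arbitrary finite sets:

\medskip
\begin{center}
\fbox{\parbox{12.5cm}{The size of any subset of a Cartesian product is at least
the weight of the minor-subproducts it {\it strongly shatters}, and at most the
weight of those it {\it shatters}. Each of the two bounds is attained if and
only if the set is {\it ample}.}}
\end{center}

\medskip
Chepoi and Maat \cite{CM} introduced ample sets in Cartesian products, and
carried over many of the characterizations known for hypercubes. They ask
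whether there is an analog of the sandwich lemma valid for all subsets of a
Cartesian product. The above gives an affirmative answer. We now explain the
terms and state the results precisely.

\medskip
\noindent{\bf Shattering and strong shattering.}
Let $U=U_1\times\cdots\times U_m$ be a product of non-empty finite sets. A
{\it box} is a set $A_1\times\cdots\times A_m$ with non-empty sides
$A_i\sus U_i$. A subset of $U_i$ {\it spans} a partition of $U_i$ if it meets
every block.

\begin{definition}[\cite{CM}]
A {\it minor-subproduct} of $U$, for short a {\it minor}, is given by a sequence
$\La=(\al_1,\ldots,\al_m)$, where $\al_i$ is a partition of $U_i$. Its
{\it cells} are the boxes $B_1\times\cdots\times B_m$ with $B_i$ a block of
$\al_i$. A set $S\sus U$
\begin{itemize}
\item[i.] {\it shatters} $\La$ if it meets every cell of $\La$,
\item[ii.] {\it strongly shatters} $\La$ if it contains a box
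$A_1\times\cdots\times A_m$ where each $A_i$ spans $\al_i$,
\item[iii.] is {\it ample} if it strongly shatters every minor that it shatters.
\end{itemize}
\end{definition}

A set with two elements has two partitions. The minors of a hypercube therefore
correspond to sets of coordinates, and we get back the classical notions.

\medskip
\noindent{\bf The weights.}
To a partition $\al$ of an $n$-element set into $k$ blocks we assign
\begin{equation}\label{eq:weight}
\om(\al)=(2k-1)\,\frac{k!\,(k-1)!}{(n+k-1)!}\prod_{B\in\al}|B|!\,,
\end{equation}
and to a minor we assign $\om(\La)=\om(\al_1)\cdots\om(\al_m)$. The partition
with one block has weight $1$. For $n=2$ so has the other partition, and for
$n=3$ the four other partitions have weight $1/2$. Put
\[
\uo(S)=\sum_{S\text{ strongly shatters }\La}\om(\La),\qquad
\oo(S)=\sum_{S\text{ shatters }\La}\om(\La).
\]

\medskip
\noindent{\bf Theorem \ref{thm:sandwich}.}
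{\it Every set $S\sus U_1\times\cdots\times U_m$ satisfies}
\[ \uo(S)\ \leq\ |S|\ \leq\ \oo(S). \]

\begin{example}\label{ex:intro}
Figure \ref{fig:two} shows two sets of six points in $\{1,2,3\}^2$:
\[ H=\{(a,b)\mid a\neq b\},\qquad F=\{(a,b)\mid a+b\leq4\}. \]
Both shatter every minor where one of the partitions has a single block. These
minors have total weight $3+3-1=5$.

The set $H$ shatters six more minors, each of weight $1/4$. They split off
$\{a\}$ in the first factor and $\{b\}$ in the second, where $a\neq b$. The
largest boxes in $H$ have two points, and $\uo(H)=1+\frac32+\frac32$. The
theorem reads $4\leq6\leq\frac{13}2$.

The set $F$ shatters four more minors, again of weight $1/4$. They split off
$\{a\}$ and $\{b\}$ with $a,b\in\{1,2\}$. All minors shattered by $F$ are
strongly shattered, and the theorem reads $6\leq6\leq6$.
\end{example}

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
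\foreach \a/\b in {1/2,1/3,2/1,2/3,3/1,3/2}
  \fill[lightgray] (\a-1,\b-1) rectangle (\a,\b);
\draw[thick] (0,0) grid (3,3);
\node at (1.5,-0.5) {$H$};
\begin{scope}[xshift=6cm]
\foreach \a/\b in {1/1,1/2,1/3,2/1,2/2,3/1}
  \fill[lightgray] (\a-1,\b-1) rectangle (\a,\b);
\draw[thick] (0,0) grid (3,3);
\node at (1.5,-0.5) {$F$};
\end{scope}
\end{tikzpicture}
\caption{A set which is not ample, and an ample set}
\label{fig:two}
\end{figure}

Fractions are forced as soon as $U$ has a factor with three or more elements,
see Proposition \ref{pro:forced}. In particular one cannot get a sandwich lemma
by simply counting the shattered and the strongly shattered members of some
well-chosen family of minors.

\medskip
\noindent{\bf The case of equality.}
For an ample set both inequalities are clearly equalities. The substance of the
next result is that one equality suffices.

\medskip
\noindent{\bf Theorem \ref{thm:equality} (in part).}
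{\it For $S\sus U$ each of the conditions $|S|=\oo(S)$ and $|S|=\uo(S)$ is
equivalent to $S$ being ample.}

\medskip
The proof goes through an alternative: for suitable requirements on the sides,
either $S$ or its complement contains a box. On a hypercube this includes the
lopsidedness condition of Lawrence \cite{La}. The notion of lopsidedness
studied in \cite{CM} is strictly weaker than ampleness, whereas the alternative
in Theorem \ref{thm:equality} is equivalent to it.

\medskip
We add some words on earlier work. For hypercubes the upper bound is due to
Pajor \cite{Pa}, and the lower bound goes back to Bollob\'as, Leader and
Radcliffe \cite{BLR}. The two-sided statement and its cases of equality are in
Bollob\'as and Radcliffe \cite{BR}, Dress \cite{Dr}, and Bandelt, Chepoi, Dress
and Koolen \cite{BCDK}. Anstee, R\'onyai and Sali \cite{ARS} placed between the
two families a third one, the order-shattered sets, of size exactly $|S|$. Our
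proof of Theorem \ref{thm:sandwich} follows that scheme.

For larger factors there are many upper bounds on $|S|$ in terms of a
dimension, for instance in \cite{KM,Al,HL,Gu}. The characterizations of ample
sets in \cite{CM} are by isometry, commutation of projections, push-downs and
Euler characteristics. Our Lemma \ref{lem:commute} is of the same kind as their
commutation property. Formula \eqref{eq:weight} is built from quantities
familiar in population genetics \cite{Ki,Ta}, see Remark \ref{rem:kingman}.

\medskip
The article has two parts.

\medskip
\noindent{\bf Part I, Sections \ref{sec:pre}--\ref{sec:equality}: The sandwich
lemma and ample sets.} This part is self-contained. Section \ref{sec:pre}
introduces operators which eliminate one factor of the product. Section
\ref{sec:weights} proves the identity that the weights are made to satisfy.
Section \ref{sec:sandwich} proves the sandwich lemma, and Section
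\ref{sec:equality} treats equality.

\medskip
\noindent{\bf Part II, Sections \ref{sec:forced}--\ref{sec:further}:
Complements.} Section \ref{sec:forced} shows that several simpler forms of the
lemma are false. Section \ref{sec:max} gives applications to maximum sets and to
triangulated balls, and Section \ref{sec:further} lists two problems.

\section{Preliminaries}\label{sec:pre}

We fix notation for sections and slices, and let families of subsets of a factor
act on subsets of the product.

\subsection{Sections and slices}
Let $\{1,\ldots,m\}$ be the disjoint union of $I$ and $J$, and write
$U=U_I\times U_J$ accordingly. For $S\sus U$ and $t\in U_J$ the {\it section} of
$S$ over $t$ is
\[ S(t)=\{u\in U_I\mid (u,t)\in S\}. \]
When $I=\{i\}$ we call $S(t)\sus U_i$ a {\it fiber}. In this case each
$a\in U_i$ gives a {\it slice} $S_a=\{t\in U_J\mid a\in S(t)\}$.

We allow $m=0$. Then $U$ is a single point, with a single minor, of weight $1$.
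This minor is shattered and strongly shattered by $U$, and not by $\emptyset$.

\subsection{Up-families as operators}
An {\it up-family} on $U_i$ is a non-empty family $\ph$ of non-empty subsets of
$U_i$ which is closed under taking supersets. It acts on $S\sus U$ by
\[ \ph S=\Big\{t\in\prod_{j\neq i}U_j\ \Big|\ S(t)\in\ph\Big\}. \]
So $\ph S$ lies in a product with one factor less. Up-families on distinct
factors may be applied one after the other.

\begin{example}\label{ex:up}
a. The sets spanning a partition $\al$ of $U_i$ form an up-family, which we also
denote by $\al$. Then $\al S=\bigcap_{B\in\al}\bigcup_{a\in B}S_a$.

b. The supersets of a non-empty set $A\sus U_i$ form an up-family
$\langle A\rangle$, and $\langle A\rangle S=\bigcap_{a\in A}S_a$.
\end{example}

The {\it dual} of $\ph$ is the up-family
$\ph^*=\{A\sus U_i\mid U_i\setminus A\notin\ph\}$. Writing $S^c$ for the
complement of $S$ in the ambient product, we have
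\begin{equation}\label{eq:dual}
(\ph S)^c=\ph^*(S^c),\qquad \ph^{**}=\ph.
\end{equation}
The dual of a partition consists of the sets which contain one of its blocks.

\section{Weights on partitions}\label{sec:weights}

With only one factor every set is ample, so a sandwich lemma must be an
identity. We verify this identity for the weights \eqref{eq:weight}. Together
with positivity it is all that is used about them in Part I.

\begin{proposition}\label{pro:one}
Let $V$ be a non-empty finite set and $A\sus V$. The partitions of $V$ spanned
by $A$ have total weight $|A|$.
\end{proposition}

\begin{proof}
The empty set spans no partition, so let $s=|A|\geq1$.

We first reduce to the case $V=A$. Let $\al$ be a partition of an $n$-set into
$k$ blocks. Inserting a new element into the block $B$ multiplies the weight by
$(|B|+1)/(n+k)$. These $k$ factors add up to $1$. Every partition of $V$ spanned
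by $A$ arises in exactly one way from a partition of $A$, by inserting the
elements of $V\setminus A$, in a fixed order, into existing blocks. So the sum
in question is the total weight of all partitions of $A$.

The sum of $k!\prod_B|B|!$ over the partitions of $A$ into $k$ blocks counts the
ways to order $A$ linearly and cut it into $k$ non-empty intervals. It equals
$s!\binom{s-1}{k-1}$. The partitions of $A$ with $k$ blocks thus have total
weight
\begin{equation}\label{eq:ck}
c_k=(2k-1)\,\frac{s!\,(s-1)!}{(s-k)!\,(s+k-1)!}.
\end{equation}
Put
\[ g_k=\frac{s!\,(s-1)!}{(s-k)!\,(s+k-2)!}\quad(1\leq k\leq s),\qquad g_{s+1}=0. \]
Since $(s+k-1)-(s-k)=2k-1$, we have $c_k=g_k-g_{k+1}$. Hence
$c_1+\cdots+c_s=g_1=s$.
\end{proof}

Applying this to each fiber of $S$ gives:

\begin{corollary}\label{cor:count}
For $S\sus U$ and any $i$ we have $\sum_\al\om(\al)\,|\al S|=|S|$, where $\al$
runs through the partitions of $U_i$.
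\end{corollary}

\begin{remark}\label{rem:kingman}
For fixed $k$ the weights are proportional to the distribution of Kingman's
coalescent at the stage where it has $k$ blocks \cite{Ki}. The numbers
\eqref{eq:ck} are the coefficients in the formula $\sum_kc_ke^{-k(k-1)\tau/2}$
for its expected number of blocks at time $\tau$, see Tavar\'e \cite{Ta}. The
last step of the proof above is the case $\tau=0$ of that formula.
\end{remark}

\begin{remark}
The insertion argument also shows that $\uo(S)$ and $\oo(S)$ do not change when
the factors $U_i$ are enlarged by elements not used in $S$.
\end{remark}

\section{The sandwich lemma}\label{sec:sandwich}

We exhibit a family of minors of total weight exactly $|S|$, lying between the
strongly shattered and the shattered ones. We then show that equality on one
side is inherited by sections, and by the sets $\al S$.

\subsection{The main result}

\begin{theorem}[Sandwich lemma]\label{thm:sandwich}
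Every set $S\sus U_1\times\cdots\times U_m$ satisfies
\[ \uo(S)\ \leq\ |S|\ \leq\ \oo(S). \]
\end{theorem}

Say that $S$ {\it order-shatters} $\La=(\al_1,\ldots,\al_m)$ if
$\al_1\al_2\cdots\al_mS\neq\emptyset$. Theorem \ref{thm:sandwich} is immediate
from the following more precise statement, which of course holds for any
ordering of the factors.

\begin{proposition}\label{pro:order}
Let $S\sus U$.
\begin{itemize}
\item[a.] A strongly shattered minor is order-shattered, and an order-shattered
minor is shattered.
\item[b.] The order-shattered minors have total weight $|S|$.
\end{itemize}
\end{proposition}

For the proof, split the product as $U=U_I\times U_J$ and a minor as
$\La=(\La_I,\La_J)$. Define two subsets of $U_J$:
\begin{align*}
S^+(\La_I)&=\{t\mid S(t)\text{ shatters }\La_I\},\\
S^-(\La_I)&=\{t\mid S(t)\text{ strongly shatters }\La_I\}.
\end{align*}
When $I=\{i\}$ both are equal to $\al_iS$.

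\begin{lemma}\label{lem:transfer}
If $S^+(\La_I)$ shatters $\La_J$, then $S$ shatters $\La$. If $S$ strongly
shatters $\La$, then $S^-(\La_I)$ strongly shatters $\La_J$.
\end{lemma}

\begin{proof}
Let $C_I\times C_J$ be a cell of $\La$. Under the first assumption we may choose
$t\in C_J\cap S^+(\La_I)$, and then $u\in C_I\cap S(t)$. The point $(u,t)$ lies
in $S$ and in the cell.

Let $A_I\times A_J\sus S$ be a box whose sides span the partitions in $\La$. For
$t\in A_J$ we have $A_I\sus S(t)$. So $A_J\sus S^-(\La_I)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:order}]
a. This is clear for $m=0$. For $m\geq1$, the set $S$ order-shatters $\La$ iff
$\al_mS$ order-shatters $(\al_1,\ldots,\al_{m-1})$. Both claims follow by
induction, using Lemma \ref{lem:transfer} with $I=\{m\}$.

b. Using Corollary \ref{cor:count} once for each factor we get
\[ |S|=\sum_\La\om(\La)\,|\al_1\al_2\cdots\al_mS|. \]
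The last cardinality is $1$ when $\La$ is order-shattered, and $0$ otherwise.
\end{proof}

\subsection{Tight sets}
Call $S$ {\it tight} if $|S|=\oo(S)$ or $|S|=\uo(S)$.

\begin{proposition}\label{pro:inherit}
If $S$ is tight, then so is every section of $S$, and so is $\al S$ for every
partition $\al$ of a factor.
\end{proposition}

\begin{proof}
Lemma \ref{lem:transfer} and Theorem \ref{thm:sandwich} give
\[
\oo(S)\geq\sum_{\La_I}\om(\La_I)\,\oo\big(S^+(\La_I)\big)
\geq\sum_{\La_I}\om(\La_I)\,|S^+(\La_I)|
=\sum_{t\in U_J}\oo\big(S(t)\big)\geq|S|.
\]
Suppose $|S|=\oo(S)$. Since all weights are positive, each $S^+(\La_I)$ and each
$S(t)$ then attains the upper bound of Theorem \ref{thm:sandwich}. The sets
$\al S$ occur among the former, for $I$ a single index.

If $|S|=\uo(S)$, we argue in the same way from
\[
\uo(S)\leq\sum_{\La_I}\om(\La_I)\,\uo\big(S^-(\La_I)\big)
\leq\sum_{\La_I}\om(\La_I)\,|S^-(\La_I)|
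=\sum_{t\in U_J}\uo\big(S(t)\big)\leq|S|. \qedhere
\]
\end{proof}

\section{Equality defines the ample sets}\label{sec:equality}

We show that a tight set in two factors is a staircase. On such sets any two
up-families commute. This lets us pass from partitions to arbitrary up-families,
in particular to intersections of slices, and from these we extract boxes.

\subsection{The characterization}

\begin{definition}
Two points $p,q\in U$ differing in exactly two coordinates are opposite corners
of a rectangle. A set $S\sus U$ is {\it nested} if, whenever it contains such
$p$ and $q$, it contains at least one of the other two corners. It is
{\it totally nested} if $\ph_k\cdots\ph_1S$ is nested for all $k\geq0$ and all
up-families $\ph_1,\ldots,\ph_k$ on distinct factors.
\end{definition}

Equivalently, $S$ is nested if fibers $S(t)$ and $S(t')$ are comparable by
inclusion whenever $t$ and $t'$ differ in one coordinate. The property may be
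checked on the sections with two factors. It is shared by $S$ and $S^c$. By
\eqref{eq:dual}, the complement of a totally nested set is then totally nested.

\begin{theorem}\label{thm:equality}
For $S\sus U_1\times\cdots\times U_m$ the following are equivalent.
\begin{itemize}
\item[1.] $S$ is ample.
\item[2.] $|S|=\oo(S)$.
\item[3.] $|S|=\uo(S)$.
\item[4.] $S$ is totally nested.
\item[5.] For any up-families $\ph_i$ on $U_i$, $i=1,\ldots,m$, either $S$
contains a box with sides $A_i\in\ph_i$, or $S^c$ contains a box with sides
$A_i\in\ph_i^*$.
\end{itemize}
\end{theorem}

We deduce this from two propositions, proved in the next subsections.

\begin{proposition}\label{pro:total}
A tight set is totally nested.
\end{proposition}

\begin{proposition}\label{pro:box}
Let $S$ be totally nested, and $\ph_i$ an up-family on $U_i$ for each $i$. If
$\ph_1\cdots\ph_mS\neq\emptyset$, then $S$ contains a box with sides
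$A_i\in\ph_i$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:equality}]
If $S$ is ample then $\uo(S)=\oo(S)$. So 1 implies both 2 and 3, by Theorem
\ref{thm:sandwich}. Each of 2 and 3 implies 4 by Proposition \ref{pro:total}.

Assume 4. By \eqref{eq:dual} the sets $\ph_1\cdots\ph_mS$ and
$\ph_1^*\cdots\ph_m^*(S^c)$ are complementary subsets of a one-point set, so one
of them is non-empty. Proposition \ref{pro:box}, applied to $S$ or to $S^c$,
gives 5.

Assume 5, and let $S$ shatter $(\al_1,\ldots,\al_m)$. A box with sides in the
$\al_i^*$ contains a cell, so it does not lie in $S^c$. Hence $S$ contains a box
whose sides span the $\al_i$. This gives 1.
\end{proof}

\subsection{From tight to totally nested}

\begin{lemma}\label{lem:two}
A tight set is nested.
\end{lemma}

\begin{proof}
By Proposition \ref{pro:inherit} it is enough to consider a tight set
$G\sus U_1\times U_2$. The weights are positive. So by Proposition
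\ref{pro:order} the order-shattered minors are, for both orderings of the
factors, the shattered ones if $|G|=\oo(G)$, and the strongly shattered ones if
$|G|=\uo(G)$. In either case
\begin{equation}\label{eq:ab}
\al\beta G=\beta\al G\quad\text{for all partitions $\al$ of $U_1$ and $\beta$ of
$U_2$.}
\end{equation}
We show by induction on $|U_1|$ that \eqref{eq:ab} forces the rows
$G(u)\sus U_2$, $u\in U_1$, to form a chain. We may assume $|U_1|\geq2$ and
$G\neq\emptyset$.

Let $R$ be the union of the rows. Take $\al$ with a single block, so $\al G=R$.
Take $\beta$ with exactly one element of $R$ in each block. Then $\beta\al G$ is
non-empty, and by \eqref{eq:ab} so is $\beta G$. This says that some row $G(u)$
spans $\beta$, and so $G(u)=R$.

Let $G'\sus(U_1\setminus\{u\})\times U_2$ consist of the other rows. Let $\al'$
be any partition of $U_1\setminus\{u\}$, and let $\al$ now be obtained from it
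by adding the block $\{u\}$. Then
\[ \al G=(\al'G')\cap R=\al'G'. \]
Let $\beta$ now be any partition of $U_2$. We have
$\beta G'=(\beta G)\setminus\{u\}$. If this set is non-empty then
$u\in\beta G$, since $G(u)$ contains every row. Hence
$\al\beta G=\al'\beta G'$. So $G'$ satisfies \eqref{eq:ab}. By induction its
rows form a chain, and they all lie in $G(u)$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $S$ be nested, and $\ph,\psi$ up-families on distinct factors. Then
$\ph\psi S=\psi\ph S$.
\end{lemma}

\begin{proof}
This is checked on each section, so assume $S\sus U_1\times U_2$, with $\ph$ on
$U_1$ and $\psi$ on $U_2$. We claim that $\psi\ph S\neq\emptyset$ iff $S$
contains a box $A\times B$ with $A\in\ph$ and $B\in\psi$. This condition is
symmetric in the two factors, so the lemma will follow.

Given such a box, $B\sus\ph S$ and so $\ph S\in\psi$. Conversely, suppose
$B=\ph S$ is in $\psi$. The fibers $S(b)$ for $b\in B$ form a non-empty chain of
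members of $\ph$. Let $A$ be the smallest. Then $A\times B\sus S$.
\end{proof}

The next lemma says that partitions detect every failure of nestedness.

\begin{lemma}\label{lem:detect}
Let $S$ be nested and $\ph$ an up-family on $U_i$. If $\ph S$ is not nested,
there is a partition $\al$ of $U_i$ such that $\al S$ is not nested.
\end{lemma}

\begin{proof}
There is a rectangle with opposite corners $p,q$ in $\ph S$, whose other corners
$r,s$ are not in $\ph S$. Each of the fibers $S(r),S(s)$ is comparable to each
of $S(p),S(q)$. Since $\ph$ is closed under supersets, each of the former is
strictly contained in each of the latter.

We may assume $|S(s)|\leq|S(r)|$. Let the blocks of $\al$ be the single elements
of $S(r)$, together with the non-empty set $U_i\setminus S(r)$. Both $S(p)$ and
$S(q)$ span $\al$. The sets $S(r)$ and $S(s)$ do not, since $\al$ has $|S(r)|+1$
blocks. So the same rectangle shows that $\al S$ is not nested.
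\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:total}]
We prove that $\ph_k\cdots\ph_1S$ is nested by induction on $k$, for all tight
sets $S$ in all products at once. The case $k=0$ is Lemma \ref{lem:two}.

Let $k\geq1$ and put $T_j=\ph_j\cdots\ph_1S$. By induction
$T_0,\ldots,T_{k-1}$ are nested. Suppose $T_k$ is not. By Lemma
\ref{lem:detect} there is a partition $\al$, of the factor on which $\ph_k$
acts, such that $\al T_{k-1}$ is not nested. Lemma \ref{lem:commute} gives
$\al T_j=\ph_j\al T_{j-1}$ for $1\leq j\leq k-1$, and therefore
\[ \al T_{k-1}=\ph_{k-1}\cdots\ph_1(\al S). \]
But $\al S$ is tight by Proposition \ref{pro:inherit}, so the right side is
nested by induction. This is a contradiction.
\end{proof}

\subsection{From totally nested to boxes}
We use induction on the number of factors, passing to an intersection of slices.
An induction of this kind is used in \cite[Section 4]{FGM} to establish
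constructibility.

\begin{proof}[Proof of Proposition \ref{pro:box}]
There is nothing to prove for $m=0$. For $m\geq1$ put
$A=\ph_1\cdots\ph_{m-1}S$, a subset of $U_m$. Let $\psi$ be any up-family on
$U_m$. As $S$ is totally nested, Lemma \ref{lem:commute} lets us move $\psi$
past $\ph_{m-1},\ldots,\ph_1$ in turn. Thus
\[ \ph_1\cdots\ph_{m-1}(\psi S)\neq\emptyset\quad\Longleftrightarrow\quad
A\in\psi. \]
Taking $\psi=\ph_m$ shows that $A\in\ph_m$. In particular $A$ is non-empty.
Taking $\psi=\langle A\rangle$ shows that $T=\bigcap_{a\in A}S_a$ satisfies
$\ph_1\cdots\ph_{m-1}T\neq\emptyset$. The set $T=\langle A\rangle S$ is totally
nested. By induction it contains a box $A_1\times\cdots\times A_{m-1}$ with
$A_i\in\ph_i$. Then $A_1\times\cdots\times A_{m-1}\times A\sus S$.
\end{proof}

\begin{corollary}
If $S$ is ample, then $\ph S$ is ample for every up-family $\ph$. For instance,
the points over which the fiber of $S$ has at least $r$ elements form an ample
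set.
\end{corollary}

\section{The weights cannot be avoided}\label{sec:forced}

One might hope for a simpler lemma, by counting minors in a special family, or
by counting minors only up to their shape. We rule out these possibilities.

\subsection{Special families of minors}
A partition is {\it quasi-trivial} if at most one of its blocks has more than
one element. A minor is {\it extended} if all its partitions are quasi-trivial.
By \cite[Theorem 1]{CM}, ampleness can be tested on the extended minors alone.
They do not suffice for a sandwich lemma.

\begin{proposition}\label{pro:forced}
Let $w$ be a real function on the minors of $U$, such that Theorem
\ref{thm:sandwich} holds for all $S\sus U$ with $w$ in place of $\om$.
\begin{itemize}
\item[a.] If $|U_1|\geq3$, then $w$ is not integer valued.
\item[b.] If $|U_1|\geq5$ and $w\geq0$, then $w$ is non-zero on some minor which
is not extended.
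\end{itemize}
\end{proposition}

\begin{proof}
For a partition $\al$ of $U_1$, let $w(\al)$ be the value of $w$ on the minor
having $\al$ in the first factor and a single block in all others. Let $S$ be
the product of a set $A\sus U_1$ and a point. The minors shattered by $S$ are
those of this form where $A$ spans $\al$, and they are strongly shattered. Hence
\begin{equation}\label{eq:forced}
\sum_{A\text{ spans }\al}w(\al)=|A|\qquad\text{for all }A\sus U_1.
\end{equation}
In particular the partition with one block has value $1$.

a. Let $a,b,c\in U_1$ be distinct. Let $x_a$ be the sum of $w$ over the
partitions with two blocks that separate $a$ from both $b$ and $c$, and define
$x_b,x_c$ likewise. Applying \eqref{eq:forced} to the three pairs gives
$x_a+x_b=x_a+x_c=x_b+x_c=1$. So $x_a=1/2$.

b. Suppose $w(\al)=0$ unless $\al$ is quasi-trivial. Averaging over the
permutations of $U_1$ preserves this, as well as \eqref{eq:forced} and
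$w\geq0$. For $j=1,2,3$ we may thus let $w_j$ be the common value on the
partitions made of $j$ single elements and one further block. A set with $s>j$
elements spans $\binom sj$ of these. For $s=2,3,4$ equation \eqref{eq:forced}
gives $w_1=1/2$, $w_2=1/6$, $w_3=0$. For $s=5$ its left side is then at least
$1+\frac52+\frac{10}6>5$, a contradiction.
\end{proof}

\subsection{Counting by type}
The {\it type} of a minor is the sequence $(k_1,\ldots,k_m)$, where $k_i$ is the
number of blocks of $\al_i$. There are exactly $|U|$ types, and on a hypercube
the type determines the minor. It is therefore tempting to bound $|S|$ by the
number of types of shattered minors. This fails by an unbounded factor.

\begin{proposition}
For large $n$ there is a set $S\sus\{1,\ldots,n\}^2$ with $|S|\geq n^2/3$, whose
shattered minors have only $O(n^2\log\log n/\log n)$ types.
\end{proposition}

\begin{proof}
Include each point in $S$ independently with probability $1/2$, and put
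$\epsilon=16/\log_2n$. Consider a minor of type $(k,l)$ with
$kl\geq\epsilon n^2$. In each factor at least half of the blocks have at most
twice the average size. So at least $kl/4$ cells have at most
$4n^2/(kl)\leq\frac14\log_2n$ points. These cells are missed by $S$
independently, each with probability at least $n^{-1/4}$. The minor is thus
shattered with probability at most $\exp(-\epsilon n^{7/4}/4)$.

There are at most $n^{2n}$ minors. So with probability tending to $1$, every
shattered minor has $kl<\epsilon n^2$, and also $|S|\geq n^2/3$. The number of
such types is at most
\[ \sum_{k=1}^n\min(n,\epsilon n^2/k)=O\big(\epsilon n^2\log(1/\epsilon)\big).
\qedhere \]
\end{proof}

\section{Maximum sets and triangulated balls}\label{sec:max}

We give two consequences. The first is a statement in which the weights no
longer appear. The second is a numerical criterion for certain simplicial
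complexes to be balls. In this section $S$ is non-empty, and $n_i=|U_i|\geq2$
for all $i$.

\subsection{Equality in the Sauer bound}
The {\it support} of a minor is the set of $i$ for which $\al_i$ has at least
two blocks. Let $\oD(S)$ be the set of supports of the minors shattered by $S$.
Let $\uD(S)$ consist of the sets $I$ such that some section of $S$ is all of
$U_I$. For a family $\Delta$ of subsets of $\{1,\ldots,m\}$ put
\[ \Phi(\Delta)=\sum_{I\in\Delta}\ \prod_{i\in I}(n_i-1). \]

\begin{theorem}\label{thm:max}
We have $\Phi(\uD(S))\leq|S|\leq\Phi(\oD(S))$. Each of the two inequalities is
an equality iff $\uD(S)=\oD(S)$, and in that case $S$ is ample.
\end{theorem}

\begin{proof}
By Proposition \ref{pro:one} the minors with support $I$ have total weight
$\prod_{i\in I}(n_i-1)$. If $I\in\uD(S)$, all of them are strongly shattered.
Hence
\[ \Phi(\uD(S))\leq\uo(S)\leq|S|\leq\oo(S)\leq\Phi(\oD(S)), \]
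with equality throughout when $\uD(S)=\oD(S)$. Note that $\uD(S)\sus\oD(S)$.

Suppose $|S|=\Phi(\oD(S))$. Then $S$ is ample by Theorem \ref{thm:equality}, and
it shatters every minor whose support $I$ is in $\oD(S)$. This applies to the
minor with support $I$ which splits each $U_i$, $i\in I$, into single elements.
That minor is strongly shattered, so $I\in\uD(S)$.

Suppose $|S|=\Phi(\uD(S))$. Again $S$ is ample, and every strongly shattered
minor has its support in $\uD(S)$. So the same holds for every shattered minor.
\end{proof}

\begin{remark}
The largest size $d$ of a member of $\oD(S)$ is the dimension attached in
\cite{BCHL} to the family of all two-valued maps on the labels. The resulting
bound
\[ |S|\leq\sum_{|I|\leq d}\ \prod_{i\in I}(n_i-1) \]
is known \cite{HL,Gu}, and the sets attaining it are among the maximum classes
studied in \cite{SYZ}. Theorem \ref{thm:max} shows that these sets are ample.
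They are precisely the sets of smallest size having a full section $U_I$ for
every $I$ with $d$ elements. For hypercubes, compare \cite{GW}.
\end{remark}

\subsection{Balls}
Take the sets $U_i$ disjoint, and consider their elements as the variables of a
polynomial ring over a field. Let $\mathcal I(S)$ be the ideal generated by the
monomials $u_1\cdots u_m$ with $(u_1,\ldots,u_m)\in S$. Let $X(S)$ be the
simplicial complex whose facets are the complements of the sets
$\{u_1,\ldots,u_m\}$ in $U_1\cup\cdots\cup U_m$. Let $C(S)$ be the cell complex
having one product of simplices for each box contained in $S$. We use the
following results.

\begin{itemize}
\item[A.] $S$ is ample iff $C(S\cap V)$ has Euler characteristic $1$ for every
box $V$ meeting $S$. If $S$ is ample, $C(S)$ is contractible. See
\cite[Theorems 5 and 6]{CM}.
\item[B.] $\mathcal I(S)$ has a linear resolution iff $C(S\cap V)$ is acyclic
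over the field for every box $V$ meeting $S$. In that case $X(S)$ is a
constructible ball, provided $S\neq U$. See \cite[Sections 4 and 5]{FGM}.
\end{itemize}

\begin{corollary}
For $S\neq U$ the following are equivalent: $S$ is tight; $\mathcal I(S)$ has a
linear resolution; $X(S)$ is a triangulated ball.
\end{corollary}

\begin{proof}
If $S$ is tight it is ample. By A each non-empty $S\cap V$ is then ample, with
$C(S\cap V)$ contractible, and B gives the other two conditions. A ball is
Cohen--Macaulay, and $X(S)$ is Cohen--Macaulay iff $\mathcal I(S)$ has a linear
resolution \cite{ER}. Finally, a linear resolution gives by B the Euler
characteristics in A. So $S$ is ample, and hence tight.
\end{proof}

\section{Further problems}\label{sec:further}

We close with two questions left open by the proofs.

\subsection{Other weights}
Part I holds for any positive weights on partitions satisfying
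\eqref{eq:forced}. Weights with little mass on partitions having few blocks
force large sets to shatter fine minors. By \eqref{eq:ck}, our weights give mass
at most $l^2$ to the partitions with at most $l$ blocks, whatever the size of
the factor.

\begin{problem}
Among the non-negative solutions of \eqref{eq:forced} on large sets, how small
can the mass of the partitions with at most $l$ blocks be?
\end{problem}

\subsection{Independence of the ordering}
For an ample set, the order-shattered minors do not depend on the ordering of
the factors. For two factors the converse follows from the proof of Lemma
\ref{lem:two}, since a nested set in two factors is totally nested.

\begin{problem}
Is a set ample if it order-shatters the same minors for all orderings of the
factors?
\end{problem}

\end{document}
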